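\documentclass[abstract,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,paralist,fullpage,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{figure}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rrule}[theorem]{Reduction Rule}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vc}{\mathrm{vc}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\fes}{\mathrm{fes}}
\newcommand{\collapse}{\ensuremath{\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}}}
\newcommand{\SSP}{\textsc{SSP}}
\newcommand{\SDNF}{\textsc{Simultaneous DNF}}

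\title{\boldmath Short proofs for the short secluded $s$-$t$-path problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Short Secluded Path}, one looks for a path between two given vertices that has at most $k$ vertices and at most $\ell$ neighbors. Van Bevern, Fluschnik, and Tsidulko determined which combinations of $k$, $\ell$, vertex cover number, treewidth, feedback vertex number, and feedback edge number allow polynomial kernels, and they solved the problem in $2^{O(\tw)}\cdot\ell^2\cdot n$ time on graphs of treewidth~$\tw$. We give short proofs of both results. Our dynamic program multiplies polynomials and needs neither partitions nor a case analysis of degrees. Our kernels follow from one decomposition lemma and one reduction rule. The lower bound for the feedback vertex number plus~$\ell$ follows from a direct reduction, which even gives WK[1]-hardness.
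\end{abstract}

\paragraph{Keywords:} secluded paths $\cdot$ kernelization $\cdot$ WK[1]-hardness $\cdot$ treewidth $\cdot$ feedback sets

\section{Introduction}
A route through a network is exposed to the vertices next to it. Limiting this exposure along with the length of the route gives the following NP-hard problem~\cite{LF20}.

\begin{problem}[\textsc{Short Secluded Path} (\SSP)]\leavevmode\\
\emph{Instance:} A graph $G=(V,E)$, vertices $s\ne t$, and integers $k\ge2$ and $\ell\ge0$.\\
\emph{Question:} Does some $s$-$t$-path have at most $k$ vertices and at most $\ell$ neighbors outside the path?
\end{problem}

\paragraph{Structural parameters.}
Let $\vc$, $\tw$, $\fvs$, and $\fes$ be the vertex cover number, treewidth, feedback vertex number, and feedback edge number of~$G$, and let $n=|V|$. The main result of van Bevern, Fluschnik, and Tsidulko~\cite{BFT20} has two parts.

\begin{theorem}[\cite{BFT20}]\label{thm:main}\leavevmode
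\begin{compactenum}[(a)]
\item Let $\pi$ be the sum of a nonempty set of parameters among $\vc,\tw,\fvs,\fes,k,\ell$. If the set includes $\{\fes\}$, $\{\vc,\ell\}$, or $\{\fvs,k,\ell\}$, then \SSP{} has a kernel of size polynomial in~$\pi$. Otherwise it has none, unless \collapse.
\item \SSP{} can be solved deterministically in $2^{O(\tw)}\cdot(\ell+1)^2\cdot n$ time.
\end{compactenum}
\end{theorem}

\subsection{Our contributions}
We reprove both parts of Theorem~\ref{thm:main}, including the kernel sizes and the restrictions on the graph class with which \cite{BFT20} proves the individual cases. No result of that paper is used. Table~\ref{tab} compares the proofs. There are three main simplifications.

In Section~\ref{sec:dp}, we represent a partial solution by a polynomial over $\mathbb F_2$. A single coefficient tests both the degrees and the absence of cycles. Every step of the dynamic program is linear in each input, so it is enough to keep a cheapest basis.

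In Section~\ref{sec:kernels}, we use the fact that all $s$-$t$-paths are assembled from $3\,\fes+1$ pieces. After deleting the vertices of high degree, one has $\fes\le\fvs\cdot(k+\ell)$. Hence one reduction rule serves both feedback parameters, and no feedback vertex set has to be computed.

In Section~\ref{sec:ring}, we use the fact that a path crossing a cycle must leave out an arc of it. The omitted arc makes a selection among many options, and the length bound plays no role.

The proofs also give slightly more than the original ones: WK[1]-hardness for $\fvs+\ell$, maximum degree three in place of six for $\tw+k+\ell$, and a running time linear in~$\ell$. We do not optimize the base of $2^{O(\tw)}$, and we do not revisit the additional results of \cite{BFT20} on $K_{r,r}$-subgraph-free graphs and on subexponential time.

\begin{table}[t]
\centering\small
\caption{The ingredients of Theorem~\ref{thm:main} and their proofs.}\label{tab}
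\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{.23\textwidth}p{.39\textwidth}p{.29\textwidth}}
\toprule
result & proof in \cite{BFT20} & proof here\\
\midrule
hardness for $\vc+k$ (Theorem~\ref{thm:vc}) & binary encoding of a clique & the same reduction, phrased with formulas\\
algorithm for $\tw$ (Theorem~\ref{thm:dp}) & degree cases, weighted partitions, six operators, two imported results on representative sets & products of polynomials, Gaussian elimination\\
hardness for $\tw+k+\ell$ (Theorem~\ref{thm:tw}) & imported composition, explicit tree decomposition & the same composition, proved by one induction\\
kernels for $\fvs+k+\ell$ and $\fes$ (Theorem~\ref{thm:kernels}) & weighted problem, six reduction rules, gadgets to remove weights, approximation of $\fvs$, Frank--Tardos theorem & one reduction rule; brute force or binary encoding for $\fes$ alone\\
hardness for $\fvs+\ell$ (Theorem~\ref{thm:fvs}) & nine-step cross composition that balances $k$ against~$\ell$ & a chain of diamonds and cycles, with $k=n$\\
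\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
Chechik et al.~\cite{CJPP17} initiated the study of paths with a small closed neighborhood. Luckow and Fluschnik~\cite{LF20} introduced \SSP{} and gave the binary-tree composition used in Section~\ref{sec:twlimit}. Hanaka and Tsuru~\cite{HT26} recently gave algorithms for cliquewidth, neighborhood diversity, and twin cover number. We know of no proof of Theorem~\ref{thm:main} other than the original one.

From van Bevern et al.~\cite{BFT20} we take the reduction in Section~\ref{sec:vc} and three ideas in Section~\ref{sec:ring}: forcing long paths by joining them to~$s$, charging for vertices by attaching leaves, and selecting by omission.

Cancelling disconnected solutions modulo two is the idea of Cut\&Count, due to Cygan et al.~\cite{CNP22}, and Bj\"orklund~\cite{Bjo14} cancels cycles by reversing them. Keeping a minimum-weight basis is the rank-based approach of Bodlaender et al.~\cite{BCKN15}. W{\l}odarczyk~\cite{Wlo19} treats join nodes as products in an algebra. Our algorithm combines these ideas so that no general theorem on representative sets is needed.

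Fomin et al.~\cite{FGKK17} gave kernels for the closed-neighborhood problem. Our reduction rule follows their pattern of keeping the closed neighborhood of the usable vertices and blocking its boundary. The choice between brute force and binary encoding is the method of Bodlaender, Jansen, and Kratsch~\cite{BJK13} for \textsc{Long Cycle}.

\section{Preliminaries}
\subsection{Graph theory}
Graphs are simple and undirected unless called multigraphs. For a vertex set or subgraph~$X$, we write $N(X)$ and $N[X]$ for its open and closed neighborhood in~$G$. A \emph{solution} is an $s$-$t$-path~$P$ with $|V(P)|\le k$ and $|N(P)|\le\ell$. Recall that $\tw-1\le\fvs\le\vc$, and that $\fes=|E|-|V|+1$ in connected graphs.

\subsection{Problem kernels and lower bounds}
A \emph{kernel} is an equivalent instance, computed in polynomial time, whose size is bounded in terms of the parameter. When a kernelization decides its input, it outputs a fixed yes- or no-instance. A \emph{polynomial parameter transformation} is a polynomial-time many-one reduction that increases the parameter at most polynomially. Such transformations preserve WK[1]-hardness. We use the same two general tools as~\cite{BFT20}.

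\begin{proposition}[Hermelin et al.~\cite{HKS15}]\label{prop:wk}
\textsc{Multicolored Clique}, which asks for a $c$-clique in an $n$-vertex graph partitioned into $c$ independent sets, is WK[1]-hard for the parameter $c\log n$. No WK[1]-hard problem has a polynomial kernel unless \collapse.
\end{proposition}

\begin{proposition}[cross composition, special case of \cite{BJK14}]\label{prop:cross}
Suppose that any $p$ instances of an NP-hard graph problem, all on $n$ vertices, can be combined in polynomial time into an instance of a parameterized problem~$L$ that has parameter polynomial in $n+\log p$ and is a yes-instance exactly if some input is. Then $L$ has no polynomial kernel unless \collapse.
\end{proposition}

\subsection{Basic observations}
Theorem~\ref{thm:main}(a) reduces to the cases in Table~\ref{tab}. For $\vc+\ell$, take the vertex cover~$C$ formed by a maximal matching. No path has more than $2|C|+1\le4\,\vc+1$ vertices, so we may cap $k$ at $2|C|+1$ and apply the kernel for $\fvs+k+\ell$.

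Now suppose that $\pi$ includes none of the three listed sets. If $\pi$ omits $\ell$, then $\pi\in O(\vc+k)$. If it contains $\ell$ and omits~$k$, then $\pi\in O(\fvs+\ell+1)$. If it contains both, then $\pi\le\tw+k+\ell$. Thus three lower bounds suffice.

\section{Parameterizing by the vertex cover number}\label{sec:vc}
We start with the easiest lower bound. Its source problem will be used again in Section~\ref{sec:ring}.

\begin{theorem}\label{thm:vc}
\SSP{} on bipartite graphs is WK[1]-hard for the parameter $\vc+k$.
\end{theorem}

\begin{problem}[\SDNF]\leavevmode\\
\emph{Instance:} Formulas $D_1,\dots,D_r$ on Boolean variables $x_1,\dots,x_q$, where $q,r\ge1$. Each formula is a nonempty disjunction of \emph{terms}, that is, of conjunctions of literals.\\
\emph{Question:} Does some assignment satisfy all formulas?
\end{problem}

\begin{lemma}\label{lem:dnf}
\SDNF{} is WK[1]-hard for the parameter $q+r$.
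\end{lemma}
\begin{proof}
Take an instance of \textsc{Multicolored Clique} with classes $V_1,\dots,V_c$. We may assume that $c\ge2$ and that any two classes are joined by an edge. Name the vertices by strings of $\lceil\log_2 n\rceil$ bits, and give each class a block of that many variables. For all $i<j$, create a formula that has, for each edge $uv$ with $u\in V_i$ and $v\in V_j$, the term ``block~$i$ spells $u$ and block~$j$ spells~$v$''. The satisfying assignments spell exactly the $c$-cliques. Now apply Proposition~\ref{prop:wk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
We reduce from \SDNF. After adding $q$ formulas, we may assume that each $x_i\vee\bar x_i$ is among $D_1,\dots,D_r$. Let $M$ be the total number of terms, counted separately in each formula, and put $k=2r+1$ and $\ell=M-r+q$. Create \emph{hubs} $s=h_0,h_1,\dots,h_r=t$ and, for each literal, a vertex with $\ell+1$ pendant leaves. For each term of $D_j$, create a vertex adjacent to $h_{j-1}$, to $h_j$, and to the literals of the term. The hubs and literals form one side of a bipartition, so $\vc\le r+1+2q$.

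The leaves keep solutions off the literals. The remaining $s$-$t$-paths are $h_0T_1h_1\cdots T_rh_r$, where $T_j$ is a term of~$D_j$. Such a path has $k$ vertices. Its neighbors are the other $M-r$ terms and the literals of $T_1,\dots,T_r$, among which every variable occurs. It is therefore a solution exactly if no variable occurs with both signs, that is, if one assignment satisfies $T_1,\dots,T_r$.
\end{proof}

\section{Graphs with small treewidth}
We prove Theorem~\ref{thm:main}(b) in Section~\ref{sec:dp} and the kernel lower bound for treewidth in Section~\ref{sec:twlimit}.

\subsection{A fixed-parameter algorithm}\label{sec:dp}
\begin{theorem}\label{thm:dp}
\SSP{} can be solved deterministically in $2^{O(\tw)}\cdot(\ell+1)^2\cdot n$ time.
\end{theorem}

A \emph{nice tree decomposition} of width~$w$ is a rooted tree whose nodes~$x$ carry bags $B_x\subseteq V$ of size at most $w+1$. The nodes containing any given vertex form a nonempty subtree. The root and the leaves have empty bags. Each non-leaf node \emph{introduces} a vertex into the bag of its only child, \emph{forgets} a vertex of that bag, \emph{introduces an edge} inside that bag, or \emph{joins} two children whose bags equal its own. Each edge is introduced exactly once. Such a decomposition with $w\in O(\tw)$ and $(w+1)^{O(1)}n$ nodes can be found in $2^{O(\tw)}n$ time; see \cite{BDD16} and \cite[Chapter~7]{CFK15}. Let $G_x$ consist of the vertices and edges introduced in the subtree rooted at~$x$.

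\subsubsection{Paths as coefficients}
For $X\subseteq V$, let $R_X$ be the commutative ring of polynomials over $\mathbb F_2$ in the variables $a_v,b_v$ for $v\in X$, subject to $a_v^2=b_v^2=0$. As a vector space, it has dimension $4^{|X|}$.

A \emph{coloring} of a subgraph of~$G$ labels each of its vertices \emph{on}, \emph{near}, or \emph{far}, so that $s$ and $t$ are on (if present) and none of its edges joins an on-vertex to a far-vertex. For a coloring and an edge set~$F$, put
\[
p_F=\prod_{uv\in F}(a_ub_v+a_vb_u),\qquad
\mu_v=\begin{cases}
a_s&\text{if }v=s,\\
b_t&\text{if }v=t,\\
a_vb_v&\text{if $v$ is any other on-vertex},\\
1&\text{if $v$ is near or far}.
\end{cases}
\]

\begin{lemma}\label{lem:coef}
For a coloring of $G$ and $F\subseteq E$, the coefficient of $\prod_{v\in V}\mu_v$ in $p_F$ is $1$ if and only if the on-vertices and $F$ form an $s$-$t$-path.
\end{lemma}
\begin{proof}
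Read $a_ub_v$ as an arc from $u$ to~$v$. The coefficient counts, modulo two, the orientations of~$F$ in which $s$ has one outgoing arc, $t$ has one incoming arc, every other on-vertex has one of each, and there are no further incidences. If such an orientation exists, then $F$ consists of an $s$-$t$-path and some number $z$ of cycles, which together partition the on-vertices. In that case there are $2^z$ such orientations, and this number is odd exactly if $z=0$.
\end{proof}

\subsubsection{The dynamic programming algorithm}
A \emph{record} at a node~$x$ is a tuple $(\sigma,j,c,p)$, where $\sigma$ labels $B_x$, the counters $j$ and $c$ are integers, and $p\in R_{B_x}$. The following rules generate the records of a node from those of its children.
\begin{compactdesc}
\item[Leaf:] Generate $(\emptyset,0,0,1)$.
\item[Introduce vertex $v$:] Extend $\sigma$ by each of the three labels, but only by ``on'' if $v\in\{s,t\}$.
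\item[Introduce edge $uv$:] Unless $\{\sigma(u),\sigma(v)\}=\{\text{on},\text{far}\}$, generate both $(\sigma,j,c,p)$ and $(\sigma,j,c,(a_ub_v+a_vb_u)p)$.
\item[Forget $v$:] View $p$ as a polynomial in $a_v,b_v$ and replace it by its coefficient of~$\mu_v$. Add one to $j$ if $v$ is near, and to $c$ if $v$ is on. Remove $v$ from~$\sigma$.
\item[Join:] From $(\sigma,j,c,p)$ and $(\sigma,j',c',p')$, one from each child, generate $(\sigma,j+j',c+c',pp')$.
\end{compactdesc}
Applying these rules to all records gives the \emph{full table} of each node.

\begin{lemma}\label{lem:full}
There is a solution if and only if the full table of the root has a record $(\emptyset,j,c,1)$ with $j\le\ell$ and $c\le k$.
\end{lemma}
\begin{proof}
Let $W_x=V(G_x)\setminus B_x$ be the set of vertices forgotten so far. A coloring of $G_x$ and a set $F\subseteq E(G_x)$ define a record: $\sigma$ is the restriction of the coloring to~$B_x$, the counters $j$ and $c$ count the near- and on-vertices in~$W_x$, and $p\in R_{B_x}$ is the coefficient of $\prod_{v\in W_x}\mu_v$ in~$p_F$. By induction, the full table of~$x$ consists of exactly these records. For the first four rules, this is immediate. At a join, the graphs of the children share only the vertices of the bag and no edges. So $p_F$ splits into two factors with no forgotten variable in common, and their coefficients multiply.

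At the root, $W_x=V$. By Lemma~\ref{lem:coef}, the records with $p=1$ thus come from the $s$-$t$-paths~$P$ on $c$ vertices, each with a set of $j$ near-vertices outside~$P$ that includes $N(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Apply the rules bottom-up, but store only some of the records generated at each node. Drop those with $j>\ell$. Then, for each pair $(\sigma,j)$ and as long as possible, store a record of minimum~$c$ among those whose polynomial is outside the span of the polynomials already stored for this pair.

Every stored record belongs to the full table. Conversely, we claim:
\begin{quote}
If $(\sigma,j,c,p)$ is in the full table and $j\le\ell$, then $p$ is a sum of polynomials of stored records $(\sigma,j,c',p')$ with $c'\le c$.
\end{quote}
This holds at leaves. Elsewhere, the record arises from one or two records of the children, whose polynomials are such sums by induction. Each rule is linear in each input polynomial and monotone in each input value of~$c$. Expanding the sums therefore writes $p$ as a sum over generated records with the same $\sigma$ and $j$ and with $c'\le c$. By the greedy choice, each summand is in turn a sum over stored records with no larger value of~$c$. This proves the claim.

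At the root, $R_\emptyset=\mathbb F_2$, and a sum can be $1$ only if a summand is. Hence the test of Lemma~\ref{lem:full} can be applied to the stored records.

For each~$j$, a node stores at most $3^{w+1}4^{w+1}$ records. So it generates $2^{O(w)}(\ell+1)^2$ records. Each takes $2^{O(w)}$ time to compute and undergoes at most $4^{w+1}+1$ span tests, each done in $2^{O(w)}$ time by Gaussian elimination.
\end{proof}

\begin{remark}
The vertex-weighted problem of \cite{BFT20} is solved in the same way, by adding weights to the counters at forget nodes. Without weights, a folklore counting argument improves the time bound to $2^{O(\tw)}(\ell+1)n$. Put $\ell_y=\min\{\ell,|W_y|\}$. A join of $y$ and $z$ generates $2^{O(w)}(\ell_y+1)(\ell_z+1)$ records, and any other node generates $2^{O(w)}(\ell+1)$. List the vertices by a postorder of their forget nodes, so that $W_y$ directly precedes~$W_z$. Pair each of the last $\ell_y$ vertices of $W_y$ with each of the first $\ell_z$ vertices of~$W_z$. Paired vertices are less than $2\ell$ positions apart, and no pair arises at two joins. Thus $\sum\ell_y\ell_z\le2\ell n$.
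\end{remark}

\subsection{Limits of data reduction}\label{sec:twlimit}
\begin{theorem}\label{thm:tw}
Unless \collapse, \SSP{} on planar graphs of maximum degree three has no kernel of size polynomial in $\tw+k+\ell$.
\end{theorem}
\begin{proof}
\textsc{Hamiltonian Cycle} is NP-hard on 3-connected cubic planar graphs~\cite{GJT76}. Take $p$ such graphs on $n$ vertices. For each input~$H$ and each edge $uv$ of~$H$, form the \emph{piece} $H-uv$ with terminals $u$ and~$v$. Pieces are connected. So some input is Hamiltonian exactly if some piece has a path between its terminals that has no neighbors. Repeat pieces until there are $2^d$ of them, where $d\in O(\log(pn))$.

Now merge the graphs in pairs, for $d$ rounds. To merge disjoint graphs with terminals $s_1,t_1$ and $s_2,t_2$, add a new terminal~$s$ adjacent to $s_1,s_2$ and a new terminal~$t$ adjacent to $t_1,t_2$. Throughout, each graph is planar, has maximum degree three, and has terminals of degree two on a common face. A round increases the treewidth by at most two.

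An $s$-$t$-path in a merged graph runs between the terminals of exactly one half, and it gains exactly two vertices and two neighbors. Thus the final graph has a solution for $k=n+2d$ and $\ell=2d$ if and only if some input is Hamiltonian. Since $\tw\le n+2d$, Proposition~\ref{prop:cross} applies.
\end{proof}

\section{Graphs with small feedback sets}
It remains to construct the kernels (Section~\ref{sec:kernels}) and to prove the lower bound for $\fvs+\ell$ (Section~\ref{sec:ring}).

\subsection{Efficient data reduction}\label{sec:kernels}
\begin{theorem}\label{thm:kernels}
\SSP{} has
\begin{compactenum}[(i)]
\item a kernel with $O(\fvs\cdot(k+\ell)^2)$ vertices,
\item a kernel with $O(\fes\cdot(k+\ell))$ vertices and edges, computable in linear time, and
\item a kernel of size polynomial in $\fes$.
\end{compactenum}
\end{theorem}

We may assume that $G$ is connected, that $k,\ell\le n$, and that $G$ is not a tree, since a tree has only one path to test. Put $\beta=k+\ell$. Every solution~$P$ satisfies $|N[P]|\le\beta$.

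\begin{definition}[core, threads]
Let $H$ be a connected graph containing $s$ and~$t$. Its \emph{core} is obtained by repeatedly deleting degree-one vertices other than $s$ and~$t$. The \emph{branch vertices} are $s$, $t$, and the vertices of degree at least three in the core. The core is a subdivision of a multigraph~$K$ on the branch vertices, possibly with loops. The subdivided edges of~$K$, including their ends, are the \emph{threads} of~$H$.
\end{definition}

\begin{lemma}\label{lem:threads}
There are at most $3\,\fes(H)+1$ threads, and every $s$-$t$-path in $H$ is a union of threads.
\end{lemma}
\begin{proof}
Let $K$ have $\nu$ vertices and $e$ edges. Deleting leaves and undoing subdivisions preserve $|E|-|V|$, so $\nu=e+1-\fes(H)$. Summing degrees gives $2e\ge3(\nu-2)+2$, that is, $e\le3\,\fes(H)+1$. An $s$-$t$-path survives all deletions and cannot end or turn off inside a thread.
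\end{proof}

\begin{rrule}\label{rr}
Let $H$ be a connected subgraph of $G$ that contains $s$, $t$, and all solutions. Let $U$ be the set of vertices on those threads~$Q$ of~$H$ that satisfy $|N[Q]|\le\beta$ in~$G$. If $U$ misses $s$ or~$t$, answer no. Otherwise keep only the vertices of $N[U]$ and the edges with an end in~$U$. Let $Z$ be the set of vertices in $N(U)$ with at least two neighbors in~$U$. Add $\beta$ new vertices, each adjacent to all of~$Z$.
\end{rrule}

\begin{lemma}\label{lem:rr}
Reduction Rule~\ref{rr} preserves the set of solutions and leaves at most $(3\,\fes(H)+2)\beta$ vertices.
\end{lemma}
\begin{proof}
A solution $P$ in $G$ is a union of threads~$Q$ with $N[Q]\subseteq N[P]$, so it lies in~$U$. A solution in the new graph avoids $Z$, whose vertices have degree more than~$\beta$. Every other vertex outside~$U$ has at most one neighbor outside~$Z$, so this solution lies in~$U$ as well. The vertices of~$U$ have the same neighbors in both graphs, which proves the first claim. Each of the at most $3\,\fes(H)+1$ threads contributes at most $\beta$ vertices to $N[U]$, which proves the second.
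\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
(i) No solution contains a vertex of degree at least~$\beta$. In the subgraph induced by the other vertices, let $H$ be the component containing $s$ and~$t$, and answer no if there is none. Deleting the edges incident with a minimum feedback vertex set of~$G$ makes $H$ acyclic, so $\fes(H)\le\beta\cdot\fvs(G)$. Apply Lemma~\ref{lem:rr}.

(ii) Let $f=\fes(G)\ge1$. If $n\le f\beta$, then the input is small enough. Otherwise apply the rule with $H=G$. It keeps $O(f\beta)$ vertices of~$G$, and these span at most $f$ more edges than their number. To count the new edges, add the vertices of~$Z$ to $G[U]$ one at a time, each with two edges to~$U$. Each of them either merges two of the at most $3f+1$ components or raises the feedback edge number, which cannot exceed~$f$. Hence $|Z|\le4f$, and there are $O(f\beta)$ new edges.

The threads can be found in linear time. To test $|N[Q]|\le\beta$, read the adjacency lists of the inner vertices of~$Q$ and at most $\beta$ entries for each end. The total time is $O(|E|+f\beta)$, which is linear since $f\beta<n$.

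(iii) Again let $H=G$ and $f=\fes(G)$. If $2^f\le n$, decide the instance by trying all of the at most $2^{3f+1}\le2n^3$ sets of threads. Otherwise $\log_2 n<f$, and the following data fit into $O(f^2)$ bits: the numbers $k$ and $\ell$, the multigraph~$K$ with its terminals, the length of each thread, and the number of neighbors outside the core of each branch vertex and of the interior of each thread.

Given these data and an $s$-$t$-path in~$K$, one can compute $|V(P)|$ and $|N(P)|$ for the corresponding path~$P$ in time polynomial in the size of the data. Indeed, a vertex outside the core has at most one neighbor in the core, so the recorded numbers add up. A neighbor of~$P$ inside the core is next to a branch vertex of~$P$ on some thread. There are $O(f)$ such positions, and $K$ and the lengths tell which of them coincide and which lie on~$P$. The data thus form an equivalent instance of a problem in NP. Since \SSP{} is NP-hard, a polynomial-time reduction turns them into an \SSP{} instance of size polynomial in~$f$.
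\end{proof}

\subsection{Limits of data reduction}\label{sec:ring}
\begin{theorem}\label{thm:fvs}
\SSP{} is WK[1]-hard for the parameter $\fvs+\ell$. In particular, it has no kernel of size polynomial in $\fvs+\ell$ unless \collapse.
\end{theorem}

In Section~\ref{sec:vc}, the path visits one term of each formula and has all others as neighbors, which makes $\ell$ large. We now let it visit all terms but one (see Figure~\ref{fig}).

\begin{construction}\label{con}
Given an instance of \SDNF, put $\ell=q(2r+3)+2r$ and build the following graph.
\begin{compactenum}
\item For $0\le i\le q$, create a \emph{corridor} $C_i$, which is a $u_i$-$v_i$-path with $\ell+1$ inner vertices. Let $s=u_0$, and make $s$ adjacent to the inner vertices of all corridors.
\item For $1\le i\le q$, create literal vertices $x_i$ and $\bar x_i$. Make each adjacent to $v_{i-1}$, to $u_i$, and to $2r+2$ leaves of its own.
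\item Let $h_0=v_q$ and create further \emph{hubs} $h_1,\dots,h_r=t$. For each formula $D_j$, create a \emph{ring}: a cycle that repeats the four-vertex pattern \emph{gate, buffer, term, buffer} once for each term of~$D_j$. Make its gates adjacent to $h_{j-1}$ and $h_j$, and make each term adjacent to the \emph{negations} of its literals.
\end{compactenum}
Let $k$ be the number of vertices.
\end{construction}

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt},
  buf/.style={circle,draw,fill=white,inner sep=1.5pt},
  trm/.style={draw,fill=white,inner sep=2.5pt}]
\path (0,0) coordinate (s) (1.3,0) coordinate (v0) (2,.7) coordinate (x1) (2,-.7) coordinate (y1)
  (2.7,0) coordinate (u1) (4,0) coordinate (v1) (4.7,.7) coordinate (x2) (4.7,-.7) coordinate (y2)
  (5.4,0) coordinate (u2) (6.7,0) coordinate (h) (11.7,0) coordinate (t);
\foreach \w in {0,45,...,315} {\path (9.2,0) ++(\w:1) coordinate (r\w);}
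\draw[line width=6pt,gray!35] (s)--(v0)--(x1)--(u1)--(v1)--(x2)--(u2)--(h)
  to[bend left=35] (r90)--(r45)--(r0)--(r315)--(r270) to[bend right=35] (t);
\draw[ultra thick] (s)--(v0) (u1)--(v1) (u2)--(h);
\draw (v0)--(x1)--(u1)--(y1)--(v0) (v1)--(x2)--(u2)--(y2)--(v1);
\draw (r0)--(r45)--(r90)--(r135)--(r180)--(r225)--(r270)--(r315)--(r0);
\draw (h) to[bend left=35] (r90) to[bend left=35] (t);
\draw (h) to[bend right=35] (r270) to[bend right=35] (t);
\draw[dashed] (r180) to[bend left=30] (y1);
\draw[dashed] (r180) to[bend left=15] (y2);
\draw[dashed] (r0) .. controls (11.2,2) and (7,2.2) .. (x2);
\foreach \w in {s,v0,x1,y1,u1,v1,x2,y2,u2,h,t,r90,r270} {\node[dot] at (\w) {};}
\foreach \w in {r45,r135,r225,r315} {\node[buf] at (\w) {};}
\node[trm,label=right:$T$] at (r180) {};
\node[trm,label=left:$T'$] at (r0) {};
\node[left=2pt] at (s) {$s$}; \node[right=2pt] at (t) {$t$}; \node[above left] at (h) {$h_0$};
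\node[above=2pt] at (x1) {$x_1$}; \node[above=2pt] at (x2) {$x_2$};
\node[left=2pt] at (y1) {$\bar x_1$}; \node[left=2pt] at (y2) {$\bar x_2$};
\end{tikzpicture}
\caption{Construction~\ref{con} for the single formula $T\vee T'$ with $T=x_1\wedge x_2$ and $T'=\bar x_2$. Corridors are bold, buffers are white circles, and a solution is shaded. The leaves and the extra edges at~$s$ are not drawn.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:ring}
The formulas have a common satisfying assignment if and only if the instance of Construction~\ref{con} has a solution.
\end{lemma}
\begin{proof}
($\Rightarrow$) Follow the corridors and the true literals to~$h_0$. Then go from hub to hub, covering each ring except for one satisfied term and its two buffers. Besides these buffers, the omitted terms are adjacent only to false literals. So the neighbors of the path are the $q$ false literals, $q(2r+2)$ leaves, and $2r$ buffers, which makes $\ell$ in total.

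($\Leftarrow$) Let $P$ be a solution. It contains an inner vertex of every corridor, since $s$ is adjacent to all $\ell+1$ of them. In $G-s$, the inner vertices of $C_0$ form a pendant path, so $P-s$ starts there and leaves through~$v_0$. The inner vertices of the other corridors have degree two in $G-s$ and are not ends of $P-s$, so $P$ traverses these corridors entirely. Hence, for $1\le i\le q$, each of $v_{i-1}$ and $u_i$ is joined on~$P$ to $x_i$ or~$\bar x_i$.

The literals $x_i,\bar x_i$ and their leaves contribute $2r+3$ neighbors if $P$ contains one of the two literals, and $(2r+3)+(2r+1)$ if it contains both. By the choice of~$\ell$, it contains exactly one for each~$i$, and we declare that literal true. At most $2r$ further neighbors are allowed.

Each true literal lies between $v_{i-1}$ and $u_i$ on~$P$, so $P$ uses no edge between a literal and a term. It therefore passes the hubs in order and crosses each ring along one arc from a gate to a gate, possibly the same one. The rest of the ring is an arc that contains a term and whose ends are two distinct buffers. These buffers are neighbors of~$P$, and over all rings they use up the allowance of~$2r$. Thus every formula has a term that is neither on~$P$ nor adjacent to it. The negations of its literals are all false, so this term is satisfied.
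\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
Deleting $s$, the literals, the hubs, and one gate per ring leaves a disjoint union of paths. Hence $\fvs\le2q+2r+2$, and $\fvs+\ell\in O(qr)$. By Lemma~\ref{lem:ring}, Construction~\ref{con} is a polynomial parameter transformation. Apply Lemma~\ref{lem:dnf} and Proposition~\ref{prop:wk}.
\end{proof}

\section{Conclusion}
Theorems~\ref{thm:vc}, \ref{thm:tw}, \ref{thm:kernels}, and~\ref{thm:fvs} prove Theorem~\ref{thm:main}(a), and Theorem~\ref{thm:dp} is Theorem~\ref{thm:main}(b). The kernel for $\fes$ alone no longer needs a weight reduction algorithm, but, like the one in~\cite{BFT20}, it returns to \SSP{} through a generic NP-hardness reduction. It would be useful to have a direct construction with a small explicit exponent.

\end{document}
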